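\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\fr}[1]{\mathfrak{#1}}

\begin{document}

\title{Concerning the complexity of the Einstein equation\\ on compact homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that it is NP-hard to decide whether a compact homogeneous space $G/H$ carries a $G$-invariant Einstein metric. Given a system of linear equations with non-negative integer coefficients, we construct in polynomial time a compact, simply connected homogeneous space which carries such a metric exactly when the system has a solution in zeros and ones. The problem remains NP-hard when the isotropy representation is multiplicity free. Hence there is no efficient criterion for existence unless $\mathrm{P}=\mathrm{NP}$, and no complete set of efficiently checkable obstructions unless $\mathrm{NP}=\mathrm{coNP}$.

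We then answer a question of Jablonski on products. We construct a compact homogeneous space $M$ which has no invariant Einstein metric although $M\times M$ has one. On the other hand, an invariant Einstein metric of positive scalar curvature on a product does split if $N_G(H)/H$ has abelian Lie algebra for one of the two factors.
\end{abstract}

\section{Introduction}

The subject of this paper is the existence of invariant Einstein metrics on compact homogeneous spaces. For an invariant metric the Einstein equation is a finite system of algebraic equations, and one would like to read off from the pair $(\fr g,\fr h)$ whether it has a positive definite solution.

For negative scalar curvature there is a satisfactory theory. By the work of B\"ohm and Lafuente \cite{BL22,BL23}, every homogeneous Einstein space of negative scalar curvature is a solvable Lie group with a left-invariant metric. The results of Heber, Lauret and Nikolayevsky \cite{Heb,Lau,Nik} reduce the existence problem on such a group to the closedness of one orbit of a reductive group. Jablonski \cite{Jab11} showed that this can be tested on the Lie algebra, where failure is always witnessed by an algebraic obstruction. He also proved that a product of solvable groups admits an Einstein metric if and only if the factors admit Einstein metrics of the same sign.

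In the same paper he pointed out that no general test is known in the compact case, and he asked whether the theorem on products has a compact analogue. We take up these two questions.

\begin{question}\label{q: criterion}
Is there a usable criterion which decides whether a compact homogeneous space $G/H$ admits a $G$-invariant Einstein metric?
\end{question}

\begin{question}\label{q: product}
If a product $G_1/H_1\times G_2/H_2$ of compact homogeneous spaces admits a $G_1\times G_2$-invariant Einstein metric, do the factors admit invariant Einstein metrics?
\end{question}

Question \ref{q: criterion} has been studied since Wang and Ziller \cite{WZ86} found the first simply connected spaces without invariant Einstein metrics. Strong sufficient conditions are known in terms of the intermediate subalgebras $\fr h\subset\fr k\subset\fr g$: the graph theorem of B\"ohm, Wang and Ziller \cite{BWZ}, the simplicial complex of B\"ohm \cite{Boh04}, and the nerve of Graev \cite{Gra}. There are also obstructions \cite{Boh05}, and the answer is known in low dimensions \cite{BK06} and for simple groups with two isotropy summands \cite{DK}. A wide gap remains between the sufficient conditions and the necessary ones; see \cite{BK23,Jab21} for surveys.

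By Tarski's theorem the problem is decidable for each individual space, so the content of Question \ref{q: criterion} lies in the word `usable'. We present a space by rational structure constants for $\fr g$ and a rational basis for $\fr h$. Our main result says that the Einstein equation on such spaces encodes arbitrary $0$--$1$ linear systems.

\bigskip
\noindent
\textbf{Theorem \ref{thm: main}.} \textit{Given a matrix $A\in\mathbb Z_{\ge0}^{r\times s}$ and a vector $b\in\mathbb Z^r$, one can construct in polynomial time a compact, simply connected homogeneous space $G/H$ which admits a $G$-invariant Einstein metric if and only if $A\xi=b$ has a solution $\xi\in\{0,1\}^s$.}

\bigskip
\noindent
\textbf{Corollary \ref{cor: hard}.} \textit{Deciding whether a compact, simply connected homogeneous space admits an invariant Einstein metric is NP-hard. This remains true for spaces with multiplicity free isotropy representation. It also remains true if the input is written in unary.}

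\begin{remark*}
Thus the gap above cannot be closed by a criterion that runs in polynomial time, unless $\mathrm P=\mathrm{NP}$. Unless $\mathrm{NP}=\mathrm{coNP}$, it cannot be closed by obstructions which can be written down and verified in polynomial time, however hard they may be to find. To our knowledge this is the first hardness result for the compact homogeneous Einstein equation.
\end{remark*}

Our second result answers Question \ref{q: product}, and shows what is needed for the answer to be negative.

\bigskip
\noindent
\textbf{Theorem \ref{thm: splitting}.} \textit{If $N_{G_2}(H_2)/H_2$ has abelian Lie algebra, then every invariant Einstein metric of positive scalar curvature on $G_1/H_1\times G_2/H_2$ is a Riemannian product.}

\bigskip
\noindent
\textbf{Theorem \ref{thm: square}.} \textit{There is a compact, simply connected homogeneous space $M=G/H$ which admits no $G$-invariant Einstein metric, while $M\times M$ admits a $G\times G$-invariant Einstein metric.}

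\bigskip

All of our examples are principal torus bundles over products. This class was introduced into the subject by Wang and Ziller \cite{WZ90}, who proved existence over products of K\"ahler--Einstein manifolds; see \cite{KWZ} for a recent compactness theorem in this class. The torus acts on each factor of the base through one number $\kappa\ge0$, the squared length of the corresponding circle. We use one factor, from a known family with two isotropy summands (cf.\ \cite{WZ86,DK}), whose equations can be solved only if $\kappa$ is small enough. The new ingredient is the space
$$SO(50)/\big(Sp(10)Sp(1)\times U(5)\big),$$
which behaves in the opposite way. It has no invariant Einstein metric, but its equations become solvable once $\kappa$ passes a threshold.

When both factors are attached to the same circle, they confine its length to an interval which we can make as short as we like. The Einstein equation in the direction of that circle then forces a weighted sum over the remaining factors to take a prescribed value. Each remaining factor has two possible geometries, and so it acts as a binary variable.

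\begin{remark*}
Our results concern metrics invariant under the given group $G$, which is semisimple but not simple. We do not know whether the problem is NP-hard for simple $G$, or whether it belongs to NP. We make no claim about the running time of the test in the solvable case.
\end{remark*}

\textit{Table of Contents.} Section \ref{sec: homog} recalls the variational principle and some curvature formulas. Section \ref{sec: bundles} derives the Einstein equations on torus bundles. Section \ref{sec: blocks} solves these equations on three particular factors, and Section \ref{sec: detector} combines the three. Section \ref{sec: algorithm} proves the main theorem. Section \ref{sec: products} treats products.

\section{Compact homogeneous spaces}\label{sec: homog}

Let $G$ be a compact connected Lie group, $H$ a closed subgroup, and $Q$ an $Ad(G)$-invariant inner product on $\fr g$. Invariant metrics on $G/H$ correspond to $Ad(H)$-invariant inner products on $\fr p=\fr h^\perp$. If $G/H$ is simply connected, then by Bochner's theorem an invariant Einstein metric has positive Einstein constant. We always scale it so that $ric_g=g$.

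\subsection*{The variational principle}
On the set of invariant metrics, consider the function
$$\cL(g)=sc(g)+\log{\det}_Q\, g .$$
The first variation of scalar curvature gives $d\cL_g(\dot g)=\langle g-ric_g,\dot g\rangle_g$. This yields the following standard fact; see \cite{Jen} and \cite[Chapter 4]{Bes}.

\begin{lemma}\label{lemma: variational}
An invariant metric satisfies $ric_g=g$ if and only if it is a critical point of $\cL$. If $g$ is also invariant under some further group of diffeomorphisms, it suffices to vary $g$ among the $G$-invariant metrics which are invariant under that group.
\end{lemma}

The second statement holds because $g-ric_g$ has all the symmetries of $g$.

\subsection*{Fibrations}
Let $H\subset K\subset G$, and write $\fr p=\fr f\oplus\fr m$ with $\fr k=\fr h\oplus\fr f$ and $\fr m=\fr k^\perp$. Suppose that $g(\fr f,\fr m)=0$ and that $g|_{\fr m}$ is $Ad(K)$-invariant. Then $G/H\to G/K$ is a Riemannian submersion with totally geodesic fibers, and O'Neill's formula \cite[9.37, 9.80]{Bes} reads
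\begin{equation}\label{eqn: oneill}
sc(G/H)=sc(G/K)+sc(K/H)-\frac14\sum_{a,b}\big|[X_a,X_b]_{\fr f}\big|_g^2 ,
\end{equation}
where $\{X_a\}$ is a $g$-orthonormal basis of $\fr m$.

Suppose in addition that $G/K$ is symmetric, that $g|_{\fr m}=yQ$, and that the Killing form of $\fr g$ is $-\beta Q$. Then $sc(G/K)=\beta\dim\fr m/(2y)$. Let $\fr k_j$ be a simple ideal of $\fr k$ whose own Killing form is $-\beta_jQ$. For $V\in\fr k_j$ we have
\begin{equation}\label{eqn: ideal}
\sum_{a,b}Q([X_a,X_b],V)^2=-\frac1{y^2}\,tr\,(ad\,V|_{\fr m})^2=\frac{\beta-\beta_j}{y^2}\,Q(V,V).
\end{equation}
If $K/H$ is locally a product of isotropy irreducible spaces $K_j/H_j$ of dimension $d_j$, with metrics $x_jQ$, it follows that
\begin{equation}\label{eqn: two level}
sc(G/H)=\frac{\beta\dim\fr m}{2y}+\sum_j d_j\Big(\frac{r_j}{x_j}-\frac{(\beta-\beta_j)\,x_j}{4y^2}\Big).
\end{equation}
Here $r_j$ is the Einstein constant of $(K_j/H_j,Q)$. It equals $\beta_j/2$ if $K_j/H_j$ is symmetric. In general, if $\fr h_j$ is a sum of ideals $\fr h_{jl}$ with Killing forms $-\beta_{jl}Q$, then by \cite{WZ85}
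\begin{equation}\label{eqn: normal}
r_j=\frac{\beta_j}4+\frac1{2d_j}\sum_l(\beta_j-\beta_{jl})\dim\fr h_{jl}.
\end{equation}

\section{Torus bundles}\label{sec: bundles}

\begin{defin}\label{def: block}
A block is a homogeneous space $B=G/(L\cdot\exp\R Z)$ with the following properties. The group $G$ is compact and simply connected, and $L$ is a connected semisimple subgroup. The element $Z$ centralizes $L$ and generates a circle whose period is a rational multiple of $2\pi$. The isotropy module $\fr m$ of $B$ is a sum of non-trivial, pairwise inequivalent, irreducible $L$-modules $\fr m_j$.
\end{defin}

By Schur's lemma, the $L$-invariant inner products on $\fr m$ are those of the form $\bigoplus x_jQ|_{\fr m_j}$, and they are invariant under the circle as well. Put $\theta=Q(\cdot,Z)/Q(Z,Z)$, and write $(ad\,Z)^2=-\nu_j^2$ on $\fr m_j$. Then
$$\frac14\sum_{a,b}\theta([X_a,X_b])^2=\frac1{4Q(Z,Z)^2}\sum_j\frac{\nu_j^2\dim\fr m_j}{x_j^2}.$$
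We write this function of the metric as $\gamma^2w$, where the constant $\gamma>0$ is chosen to give $w$ a convenient form. In our examples $\gamma^2$ is rational.

\begin{defin}
Let $\kappa\ge0$. A $\kappa$-metric on a block is a critical point of $\cL-\kappa w$. Its share is the number $\tau=\kappa w$.
\end{defin}

In particular, the $0$-metrics are the Einstein metrics. Now take finitely many blocks $B_i$, and vectors $e_i\in\mathbb Q^r$ which span $\R^r$. Put
$$G=\prod G_i,\qquad \fr h=\bigoplus\fr l_i\ \oplus\ \Big\{\sum t_iZ_i\ \Big|\ \sum t_ie_i=0\Big\}.$$
Since the $e_i$ are rational, the connected subgroup $H$ with Lie algebra $\fr h$ is closed. The space $M=G/H$ is compact and simply connected, and it is a principal $T^r$-bundle over $\prod B_i$. We identify the tangent space of the fiber with $\R^r$ by $Z_i\mapsto e_i$, and we call $q_i=\gamma_ie_i$ the \textit{charge} of $B_i$.

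\begin{prop}\label{prop: equations}
An invariant metric on $M$ consists of an invariant metric $g_i$ on each $B_i$ and an inner product $h$ on $\R^r$. It satisfies $ric=g$ if and only if
\begin{enumerate}
\item each $g_i$ is a $\kappa_i$-metric, where $\kappa_i=h(q_i,q_i)$, and
\item $h^{-1}=\sum_iw_i\,q_iq_i^t$, where $w_i=w(g_i)$.
\end{enumerate}
In that case every share $\tau_i=\kappa_iw_i$ is at most $1$.
\end{prop}

\begin{proof}
The isotropy module of $M$ is the sum of the trivial module $\R^r$ and the isotropy modules of the blocks. Summands from different blocks are inequivalent under $\prod L_i$. This gives the first claim.

If $X$ and $Y$ are tangent to $B_i$, then the vertical part of $[X,Y]$ is $\theta_i([X,Y])e_i$. The fiber is flat, so (\ref{eqn: oneill}) gives, up to a constant,
$$\cL=\sum_i\big(\cL(g_i)-h(q_i,q_i)\,w(g_i)\big)+\log\det h .$$
Varying the $g_i$ gives the first condition, and varying $h$ gives the second. Finally, $h^{-1}\ge w_iq_iq_i^t$ implies $w_i\,h(q_i,q_i)\le1$.
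\end{proof}

\section{Three blocks}\label{sec: blocks}

Each of our blocks leads to a single equation in one unknown. We will use the following elementary lemma twice.

\begin{lemma}\label{lemma: fold}
Let $I,J$ be compact intervals. Let $\Phi(t,\kappa)$ be smooth on $I\times J$, with $\partial_t^2\Phi<0$ and $\partial_\kappa\Phi\ne0$ everywhere, and with $\Phi<0$ on $\partial I\times J$. Suppose that $\max_t\Phi(t,\kappa)$ has opposite signs at the two ends of $J$.

Then this maximum vanishes for a single value $\kappa_*$, and $\Phi(\cdot,\kappa_*)$ has a single zero $t_*$. For $\kappa$ on one side of $\kappa_*$, the function $\Phi(\cdot,\kappa)$ has no zeros. On the other side it has exactly two. They depend continuously on $\kappa$ and satisfy
$$t=t_*\pm c\sqrt{|\kappa-\kappa_*|}+O(|\kappa-\kappa_*|),\qquad c>0 .$$
\end{lemma}

\begin{proof}
The maximum is continuous and strictly monotone in $\kappa$, and the number of zeros follows from strict concavity. At $(t_*,\kappa_*)$ we have $\partial_t\Phi=0$. By the implicit function theorem, the zero set near this point is a graph $\kappa(t)$ with $\kappa'(t_*)=0$ and $\kappa''(t_*)=-\partial_t^2\Phi/\partial_\kappa\Phi\ne0$.
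\end{proof}

\subsection*{A block with one solution}
Let $B_0=\mathbb CP^2=SU(3)/U(2)$, with $L=SU(2)$ and $Q(X,Y)=-\frac12tr\,XY$. Here $\beta=12$. For the metric $xQ$ we have $sc=24/x$, and we take $w=1/x^2$. The equation for a $\kappa$-metric is $24/x=4+2\tau$. So the solutions are parametrized by their share, and
\begin{equation}\label{eqn: B0}
\kappa=\frac{144\,\tau}{(2+\tau)^2}.
\end{equation}
The right side has positive derivative for $0\le\tau\le1$.

\subsection*{A block with an upper threshold}
Fix $m=36$, $n=m^2+1$ and $N=n+m$. Let $G=SU(N)$ and $L=SO(n)\times SU(m)$, and let $Z$ be an integral generator of the center of $S(U(n)\times U(m))$. Call the resulting space $B_+$.

Its isotropy summands are $\R^n\otimes\mathbb C^m$, with metric $yQ$, and the tangent space of $SU(n)/SO(n)$, with metric $xQ$. Their dimensions are $2nm$ and $d=\frac12(n^2+n-2)$, and both are irreducible under $L$. Since $Z$ acts only on the first, we may take $w=1/y^2$.

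\begin{prop}\label{prop: upper}
\begin{enumerate}
\item For small $\kappa\ge0$ the block $B_+$ has exactly two $\kappa$-metrics. The corresponding values of $w$ are smooth functions $u_0(\kappa)$ and $u_1(\kappa)$, with $0<u_0(0)<u_1(0)$.
\item There is $\kappa_+>0$ such that $\kappa$-metrics exist if and only if $\kappa\le\kappa_+$. They form two continuous branches which meet at $\kappa_+$. Along these branches
$$\tau=\tau_+\pm c\sqrt{\kappa_+-\kappa}+O(\kappa_+-\kappa),\qquad\mbox{where } c>0 \mbox{ and } 0<\tau_+<\tfrac1{36}.$$
\end{enumerate}
\end{prop}

\begin{proof}
Take $Q(X,Y)=-2\,tr\,XY$, so that $\beta=N$ and $\beta_1=n$. By (\ref{eqn: two level}),
$$sc=\frac{nmN}{y}+d\Big(\frac n{2x}-\frac{mx}{4y^2}\Big).$$
With $\sigma=mx/(4y^2)$, the equations for a $\kappa$-metric are
$$\sigma(1-\sigma)=\frac{nm\,w}8,\qquad nmN\sqrt w=2nm+2d\sigma+2\kappa w .$$
The first gives $w\le2/(nm)$. Since $N<2n$ and $\sqrt{2nm}<n/4$, the left side of the second is then less than $n^2/2<d$. Hence $\sigma<\frac12$, and the $\kappa$-metrics correspond to the zeros of
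$$\Psi(w,\kappa)=nmN\sqrt w+d\sqrt{1-\tfrac12nm\,w}-d-2nm-2\kappa w .$$
This function is strictly concave in $w$, and it is negative at $w=0$ and at $w=2/(nm)$. By the Cauchy--Schwarz inequality,
$$\max_w\Psi(w,0)=\sqrt{2nmN^2+d^2}-(d+2nm).$$
Moreover,
$$2nmN^2+d^2-(d+2nm)^2=2nm\,(m^2-n+2)=2nm .$$
Therefore $0<\max_w\Psi(w,0)<nm/d<2/m$. So $\Psi(\cdot,0)$ has two simple zeros, which proves the first part.

For every $\kappa\ge0$, the zeros of $\Psi(\cdot,\kappa)$ lie in $[u_0(0),u_1(0)]$, and there are none when $\kappa$ is large. Lemma \ref{lemma: fold}, applied on a slightly larger interval, gives $\kappa_+$ and the expansion of $\tau=\kappa w$. At any zero we have $2\tau=\Psi(w,0)<2/m$.
\end{proof}

\subsection*{A block with a lower threshold}
Let $G=Spin(50)$ and
$$\fr l=\fr{sp}(10)\oplus\fr{sp}(1)\oplus\fr{su}(5)\subset\fr{so}(40)\oplus\fr{so}(10),$$
and let $Z$ be the complex structure on $\R^{10}=\mathbb C^5$. Call the resulting space $B_-$. It has the following three isotropy summands, each irreducible under $L$.
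\begin{center}
\begin{tabular}{c|c|c|c}
summand & dimension & $\nu_j$ & metric\\ \hline
$\R^{40}\otimes\mathbb C^5$ & $400$ & $1$ & $yQ$\\
$\fr{so}(10)/\fr u(5)$ & $20$ & $2$ & $x_1Q$\\
$\fr{so}(40)/(\fr{sp}(10)\oplus\fr{sp}(1))$ & $567$ & $0$ & $x_2Q$
\end{tabular}
\end{center}
Take $Q(X,Y)=-tr\,XY$ on $\fr{so}(50)$. Then $\beta=48$, $\beta_1=8$ and $\beta_2=38$. The Killing forms of $\fr{sp}(10)$ and $\fr{sp}(1)$ are $-11Q$ and $-\frac15Q$. So $r_1=4$, and by (\ref{eqn: normal}),
$$r_2=\frac{38}4+\frac{27\cdot210+\frac{189}5\cdot3}{2\cdot567}=\frac{73}5 .$$
By (\ref{eqn: two level}), and with a suitable choice of $\gamma$,
$$sc=\frac{9600}y+20\Big(\frac4{x_1}-\frac{10x_1}{y^2}\Big)+567\Big(\frac{73}{5x_2}-\frac{5x_2}{2y^2}\Big),\qquad w=\frac{160}{x_1^2}+\frac{800}{y^2}.$$

\begin{prop}\label{prop: lower}
There are constants $\kappa_->0$ and $0<\tau_-<\frac{35}{36}$ with the following properties. For $\kappa<\kappa_-$, the block $B_-$ has no $\kappa$-metric of share at most $1$. For $\kappa=\kappa_-$ it has exactly one, and its share is $\tau_-$. For slightly larger $\kappa$, the $\kappa$-metrics of share at most $1$ form two continuous branches issuing from this one, and along them $\tau=\tau_-+O(\sqrt{\kappa-\kappa_-})$.
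\end{prop}

\begin{proof}
Put $\rho=4/x_1$, $\sigma=5x_2/(2y^2)$ and $P=40/y^2$. Differentiating $\cL-\kappa w$ in $x_1$, $x_2$ and $y$, we obtain
\begin{equation}\label{eqn: lower}
P=\rho-\rho^2+\kappa\rho^3,\qquad \sigma(1-\sigma)=\frac{73}{2y^2},\qquad \frac{9600}y=400+1134\,\sigma+40D,
\end{equation}
where $D=P/\rho+\kappa P$. The share is $\tau=10\kappa(\rho^2+2P)$.

\medskip
\textbf{Step 1: the range of $P$.} The second equation gives $y^2\ge146$ and $2\sigma y=y\pm\sqrt{y^2-146}$. Since $967y>9600$, the third equation excludes the plus sign. It then reads
$$\frac{f(y)}y=40D,\qquad\mbox{where } f(y)=9600-967y+567\sqrt{y^2-146}.$$
The function $f$ is concave, with $f(13.5)<0$, $f(15)>0$ and $f(17)<0$. So $13.5<y<17$. Hence $P$ lies in the interval
$$I=\big[\tfrac{40}{289},\tfrac{160}{729}\big]\subset\big(\tfrac1{12},\tfrac29\big).$$

\medskip
\textbf{Step 2: an inequality.} For $a>b>0$ and $y\ge\sqrt c$ one has $ay-b\sqrt{y^2-c}\ge\sqrt{c\,(a^2-b^2)}$. In particular,
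$$950y-567\sqrt{y^2-146}\ge\sqrt{84827606}>9210,\qquad 37y-20\sqrt{y^2-160}\ge\sqrt{155040}>393 .$$
Adding these, and using $9210+393>9600$, we find
\begin{equation}\label{eqn: no Einstein}
\frac{f(y)}y<20\big(1-\sqrt{1-4P}\,\big)\qquad\mbox{for all } P\in I.
\end{equation}

\medskip
\textbf{Step 3: the range of $\rho$.} Consider a solution with $\tau\le1$ and $\kappa\le\frac1{12}$. Since $\rho-\rho^2\le P<\frac29$, either $\rho<\frac13$ or $\rho>\frac23$. In the first case $D\ge1-\rho>\frac23$, which contradicts (\ref{eqn: no Einstein}). Also $\rho<1+\kappa\rho^2\le1+\tau/10$, because $P>0$. So $\rho$ lies in $[\frac23,\frac{11}{10}]$.

On this interval the function $p(\rho)=\rho-\rho^2+\kappa\rho^3$ satisfies $p'<0$ and $p''<0$. Moreover $p(\frac23)\ge\frac29$ and $p(1)\le\frac1{12}$. Therefore the first equation of (\ref{eqn: lower}) defines a smooth function $\rho(P,\kappa)\in(\frac23,1)$ on $I\times[0,\frac1{12}]$. Our solution is a zero of
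$$\Phi(P,\kappa)=\frac{f(y)}{y}-40D=9600\sqrt{P/40}-967+567\sqrt{1-\tfrac{73}{20}P}-40D,$$
where $D$ is evaluated at $\rho(P,\kappa)$. Conversely, every zero of $\Phi$ gives a $\kappa$-metric, and its share is
$$\tau=10\kappa\,(2\rho-\rho^2+2\kappa\rho^3)<\tfrac{10}{12}\big(1+\tfrac16\big)=\tfrac{35}{36}.$$

\medskip
\textbf{Step 4: the hypotheses of Lemma \ref{lemma: fold}.} Substituting $P=p(\rho)$ gives $D=1-(1-\kappa)\rho+\kappa^2\rho^3$. Thus
$$\partial_PD=\frac{1-\kappa-3\kappa^2\rho^2}{2\rho-1-3\kappa\rho^2},\qquad \partial_\kappa D=P\Big(1-\frac\rho{2\rho-1-3\kappa\rho^2}\Big).$$
The denominator is $-p'(\rho)$. It is positive, increasing in $\rho$, and smaller than $\rho$. Hence $\partial_\kappa D<0$, and $\partial_PD$ is decreasing in $\rho$, that is, increasing in $P$. It follows that $\partial_\kappa\Phi>0$ and $\partial_P^2\Phi<0$. At the ends of $I$ we have $f<0$, and so $\Phi<0$.

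For $\kappa=0$ we have $D=\frac12(1-\sqrt{1-4P})$, and (\ref{eqn: no Einstein}) says that $\Phi(\cdot,0)<0$. For $\kappa=\frac1{12}$, take $y=15$, so that $P=\frac8{45}$. Since $p(\frac{17}{20})>0.178>\frac8{45}$, we have $\rho>\frac{17}{20}$. Therefore
$$40D<\frac{64}9\Big(\frac{20}{17}+\frac1{12}\Big)<8.96,\qquad\mbox{while}\qquad \frac{f(15)}{15}=\frac{567\sqrt{79}-4905}{15}>8.97 .$$
So $\Phi(\frac8{45},\frac1{12})>0$. Lemma \ref{lemma: fold} now gives the proposition, with $0<\kappa_-<\frac1{12}$.
\end{proof}

\begin{remark*}
The constants $\kappa_\pm$, $\tau_\pm$, $u_0(0)$ and $u_1(0)$ are singled out by polynomial equations and inequalities with rational coefficients. They are therefore algebraic, and can be approximated in time polynomial in the number of digits required.
\end{remark*}

\section{Detectors}\label{sec: detector}

We now attach the three blocks to one circle.

\begin{defin}
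A detector consists of the blocks $B_-,B_+,B_0$ together with positive numbers $a_-,a_+,a_0$, its charges. A state of the detector is a number $h>0$ together with an $a_i^2h$-metric of share at most $1$ on each of the three blocks $B_i$. For a state we put
$$W=a_-^2w_-+a_+^2w_++a_0^2w_0,\qquad R=\frac1h-W .$$
\end{defin}

Note that $hR$ is $1$ minus the sum of the three shares. The meaning of $R$ comes from Proposition \ref{prop: equations}: in a circle bundle, the Einstein equation requires the remaining blocks to satisfy $\sum w_iq_i^2=R$. We show that the range of $R$ can be made a short interval about any small number $\ell$.

By Propositions \ref{prop: upper} and \ref{prop: lower}, the number $\tau_0=1-\tau_--\tau_+$ lies in $(0,1)$. Given small numbers $\eta>0$ and $\ell$, we say that a detector is \textit{tuned to} $(\ell,\eta)$ if its charges $a_-,a_+,a_0$ lie within $\eta^3$ of
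\begin{equation}\label{eqn: tuning}
\sqrt{\kappa_-},\qquad \sqrt{\frac{\kappa_+}{1+\eta^2}},\qquad \frac{12\sqrt{\tau_0-\ell}}{2+\tau_0-\ell},
\end{equation}
respectively.

\begin{prop}\label{prop: detector}
There are constants $C\ge1$ and $\eta_0>0$ such that the following holds whenever $0<\eta\le\eta_0$ and $|\ell|\le\eta_0$. For every detector tuned to $(\ell,\eta)$,
\begin{enumerate}
\item every state satisfies $|h-1|\le C\eta^2$ and $|R-\ell|\le C\eta$, and
\item there is a continuous path of states which begins with $R<\ell-\eta/C$ and ends with $R>\ell+\eta/C$.
\end{enumerate}
\end{prop}

\begin{proof}
The two thresholds force $h_-\le h\le h_+$, where
$$h_-=\frac{\kappa_-}{a_-^2}=1+O(\eta^3),\qquad h_+=\frac{\kappa_+}{a_+^2}=1+\eta^2+O(\eta^3).$$
So the parameters $\kappa$ of $B_-$ and $B_+$ lie within $O(\eta^2)$ of their thresholds. The shares of these blocks are therefore $\tau_-+O(\eta)$ and $\tau_++O(\eta)$. By (\ref{eqn: B0}), the share of $B_0$ is $\tau_0-\ell+O(\eta^2)$. Hence $hR=\ell+O(\eta)$, which proves the first part.

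For the second part, let $h$ increase from $h_-$ to $h_+$ and then return to $h_-$. On $B_+$, go out along one branch and come back along the other. On $B_-$, use one branch throughout. On $B_0$ there is no choice. At both ends of this path, $B_-$ has share exactly $\tau_-$. The shares of $B_+$ at the two ends are $\tau_+\pm c'\eta+O(\eta^2)$, with $c'=c\sqrt{\kappa_+}>0$. So the values of $R$ at the two ends are $\ell\mp c'\eta+O(\eta^2)$.
\end{proof}

\section{Algorithm to encode a linear system as a homogeneous space}\label{sec: algorithm}

\begin{thm}\label{thm: main}
Given a matrix $A\in\mathbb Z_{\ge0}^{r\times s}$ and a vector $b\in\mathbb Z^r$, one can construct in polynomial time a compact, simply connected homogeneous space $G/H$ which admits a $G$-invariant Einstein metric if and only if $A\xi=b$ has a solution $\xi\in\{0,1\}^s$.
\end{thm}

The space will be a principal $T^r$-bundle over
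$$(B_-\times B_+\times B_0)^r\times(B_+)^s .$$
The group $G$ and the base depend only on $r$ and $s$. The system itself is stored in the charges.

Write $\bar u=u_0(0)$ and $\Delta=u_1(0)-u_0(0)>0$. Let $C$ be as in Proposition \ref{prop: detector}, and let $c_0>0$ be a small rational constant, to be fixed in the proof. Neither $c_0$ nor the constants implied by $O(\cdot)$ depend on the input.

\subsection*{The algorithm}

\noindent
\textbf{Step 1:} Put
$$K=r+s+\sum_{j,i}A_{ji}+\sum_j|b_j|,\qquad \varepsilon=\frac{c_0}{K^2},\qquad \eta=\frac{\varepsilon\Delta}{3C},\qquad \ell_j=\varepsilon\Big(\bar u\sum_iA_{ji}+\Delta\, b_j\Big).$$

\noindent
\textbf{Step 2:} For each row $j$, take three blocks $B_-,B_+,B_0$. Their charges are the multiples of the $j$-th coordinate vector of $\R^r$ given by (\ref{eqn: tuning}), with $\ell=\ell_j$. For each column $i$, take one further copy of $B_+$. Its charge $p_i\in\R^r$ has coordinates $p_{ji}=\sqrt{\varepsilon A_{ji}}$.

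\bigskip
\noindent
\textbf{Step 3:} Move each non-zero coordinate of each charge by at most $\eta^3$, so that the vectors $e=q/\gamma$ become rational with a common denominator of size $O(\eta^{-3})$. Output the pair $(\fr g,\fr h)$ defined in Section \ref{sec: bundles}.

\subsection*{Proof of the algorithm}

The three blocks are fixed and are defined over $\mathbb Q$. Step 3 needs $O(\log K)$ digits of fixed algebraic numbers and of square roots. So the algorithm runs in polynomial time. After clearing denominators, the vectors which define $\fr h$ have integer entries bounded by a constant multiple of $K^6$.

We have $\ell_j=O(\varepsilon K)$. So Proposition \ref{prop: detector} applies to each of the $r$ detectors once $c_0$ is small. In every state of the $j$-th detector, $W_j=1/h_j-R_j$ then lies in $[\frac12,2]$. We also have
$$p_{ji}^2=\varepsilon A_{ji}+O(\eta^3),\qquad \sum_i|p_i|^2\le2\varepsilon K .$$
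Consequently, if $W_1,\dots,W_r\ge\frac12$ and $h^{-1}\ge diag(W_1,\dots,W_r)$, then
\begin{equation}\label{eqn: small kappa}
0\le h(p_i,p_i)\le4\varepsilon K .
\end{equation}
For small $c_0$, the first part of Proposition \ref{prop: upper} applies to all $\kappa\le4\varepsilon K$.

\begin{lemma}\label{lemma: estimate}
The following holds if $c_0$ is small enough. Let $W_j\in[\frac12,2]$, $\kappa_i\in[0,4\varepsilon K]$ and $\xi\in\{0,1\}^s$. Define $h$ by
\begin{equation}\label{eqn: h}
h^{-1}=diag(W_1,\dots,W_r)+E,\qquad E=\sum_iu_{\xi_i}(\kappa_i)\,p_ip_i^t .
\end{equation}
Then for every $j$,
$$\Big|\frac1{h_{jj}}-W_j-\ell_j-\varepsilon\Delta\,(A\xi-b)_j\Big|<\frac\eta C .$$
\end{lemma}

\begin{proof}
The matrix $E$ is positive semidefinite, with $\|E\|\le tr\,E=O(\varepsilon K)$. The Schur complement formula gives
$$\frac1{h_{jj}}=W_j+E_{jj}+O(\|E\|^2).$$
Since $u_{\xi_i}(\kappa_i)=\bar u+\Delta\xi_i+O(\varepsilon K)$, we have
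$$E_{jj}=\varepsilon\sum_i(\bar u+\Delta\xi_i)A_{ji}+O(\varepsilon^2K^2)=\ell_j+\varepsilon\Delta\,(A\xi-b)_j+O(\varepsilon^2K^2).$$
The implied constants do not depend on $c_0$. Finally, $\varepsilon^2K^2=c_0\varepsilon$, while $\eta/C$ is a fixed multiple of $\varepsilon$.
\end{proof}

\noindent
\textbf{From an Einstein metric to a solution.} Suppose $G/H$ has an invariant metric with $ric=g$, and apply Proposition \ref{prop: equations}. The $j$-th detector is in a state with $h_j=h_{jj}$, and $h^{-1}\ge diag(W_1,\dots,W_r)$.

By (\ref{eqn: small kappa}) and Proposition \ref{prop: upper}, the block of column $i$ has $w=u_{\xi_i}(\kappa_i)$ for some $\xi_i\in\{0,1\}$. So (\ref{eqn: h}) holds. Since $1/h_{jj}-W_j=R_j$, Lemma \ref{lemma: estimate} and Proposition \ref{prop: detector} give
$$\varepsilon\Delta\,|(A\xi-b)_j|\le C\eta+\frac\eta C<\varepsilon\Delta .$$
As $(A\xi-b)_j$ is an integer, it vanishes.

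\bigskip
\noindent
\textbf{From a solution to an Einstein metric.} Suppose $A\xi=b$ with $\xi\in\{0,1\}^s$. For the $j$-th detector, parametrize the path of Proposition \ref{prop: detector} by $t_j\in[0,1]$. This gives continuous functions $h_j(t_j)$, $W_j(t_j)$ and $R_j(t_j)$. On the box
$$(t,\kappa)\in[0,1]^r\times[0,4\varepsilon K]^s,$$
define $h$ by (\ref{eqn: h}), and consider the $r+s$ continuous functions
$$F_j=R_j(t_j)-\Big(\frac1{h_{jj}}-W_j(t_j)\Big),\qquad F_i'=\kappa_i-h(p_i,p_i).$$
By Lemma \ref{lemma: estimate}, $F_j$ is negative on the face $t_j=0$ and positive on the face $t_j=1$. By (\ref{eqn: small kappa}), $F_i'\le0$ on the face $\kappa_i=0$, and $F'_i\ge0$ on the opposite face.

The Poincar\'e--Miranda theorem \cite{Mir} states that continuous functions on a box with these signs have a common zero. At that zero we have $h_j(t_j)=h_{jj}$ and $\kappa_i=h(p_i,p_i)$. This is the first condition of Proposition \ref{prop: equations}, and (\ref{eqn: h}) is the second. So $G/H$ has an invariant Einstein metric, and Theorem \ref{thm: main} is proved. \qed

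\begin{cor}\label{cor: hard}
Deciding whether a compact, simply connected homogeneous space admits an invariant Einstein metric is NP-hard. This remains true for spaces with multiplicity free isotropy representation. It also remains true if the input is written in unary.
\end{cor}

\begin{proof}
For $r=1$, the solvability of $A\xi=b$ is the subset sum problem, which is NP-complete \cite{Kar}. In this case the trivial isotropy summand is one-dimensional, so the isotropy representation is multiplicity free.

If $A$ has entries in $\{0,1\}$ and $b=(1,\dots,1)$, we obtain the exact cover problem, which is NP-complete as well \cite{Kar}. Here $K$ is polynomial in $r+s$, and hence so are all the integers in the output.
\end{proof}

\begin{remark*}
The last two statements of the corollary come from different reductions, and we do not claim that they hold together. If non-existence always had a certificate verifiable in polynomial time, then Theorem \ref{thm: main} would place an NP-complete problem in coNP. This justifies the remark on obstructions in the introduction.
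\end{remark*}

\section{Einstein metrics on products}\label{sec: products}

Let $G_1/H_1$ and $G_2/H_2$ be compact homogeneous spaces. Write $\fr p_i=\fr q_i\oplus\fr m_i$, where $\fr q_i$ is the space of $Ad(H_i)$-fixed vectors. Then $\fr q_i$ is a subalgebra, isomorphic to the Lie algebra of $N_{G_i}(H_i)/H_i$, and $[\fr q_i,\fr m_i]\subset\fr m_i$.

By Schur's lemma, the spaces $\fr m_1$, $\fr m_2$ and $\fr q=\fr q_1\oplus\fr q_2$ are mutually orthogonal for every invariant metric on the product. So the two factors can interact only through $\fr q$.

\subsection*{A splitting theorem}

\begin{thm}\label{thm: splitting}
If $N_{G_2}(H_2)/H_2$ has abelian Lie algebra, then every invariant Einstein metric of positive scalar curvature on $G_1/H_1\times G_2/H_2$ is a Riemannian product.
\end{thm}

\begin{proof}
Let $ric_g=g$, and regard $h=g|_{\fr q}$ as a map $\fr q\to\fr q^*$. Elements of $\fr q$ and $\fr q^*$ are invariant vector fields and $1$-forms. An invariant vector field $V$ has constant divergence, which must vanish by compactness. The integrands in Bochner's formula are constant, and so
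$$ric(V,V)=\tfrac14|d(hV)|^2-\tfrac14|L_Vg|^2,$$
where $L_V$ is the Lie derivative and both norms are tensor norms. Let $U$ be the quadratic form $\frac14|d\varphi|^2$ on $\fr q^*$, and let $S$ be the quadratic form $\frac14|L_Vg|^2$ on $\fr q$. In a basis adapted to $\fr q_1\oplus\fr q_2$, the formula becomes
$$h=hUh-S .$$
In particular, $U$ is positive definite.

Let $\varphi\in\fr q_2^*$ and $V\in\fr q_2$. Since $\fr q_2$ is abelian, the tensors $d\varphi$ and $L_Vg$ are supported on $\fr m_2\times\fr m_2$. For $\varphi\in\fr q_1^*$ and $V\in\fr q_1$, these tensors vanish on $\fr m_2\times\fr m_2$. Hence $U$ and $S$ are block diagonal.

The positive definite matrix $Y=U^{1/2}hU^{1/2}$ satisfies $Y^2-Y=S'$, where $S'=U^{1/2}SU^{1/2}\ge0$. Therefore $Y\ge1$, and so $Y=\frac12+(\frac14+S')^{1/2}$. This matrix is block diagonal, and hence so is $h$.
\end{proof}

\subsection*{A space whose square is Einstein}

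The smallest case not covered by Theorem \ref{thm: splitting} is $S^3\times S^3$. It carries a left-invariant Einstein metric which is not a product, the nearly K\"ahler metric (cf.\ \cite{Jen}). We use a detector to build a space in which this metric is allowed and the round metric on $S^3$ is not.

\begin{thm}\label{thm: square}
There is a compact, simply connected homogeneous space $M=G/H$ which admits no $G$-invariant Einstein metric, while $M\times M$ admits a $G\times G$-invariant Einstein metric.
\end{thm}

\begin{proof}
Let $k\ge3$, and write $\fr{so}(k)\oplus\fr{su}(2)'\oplus\fr{su}(2)''$ for the subalgebra $\fr{so}(k)\oplus\fr{so}(4)$ of $\fr{so}(k+4)$. In $SU(3)\times Spin(k+4)$, let $L$ be the connected subgroup whose Lie algebra is the sum of $\fr{so}(k)$ and the diagonal of $\fr{su}(2)\oplus\fr{su}(2)'$. Here $\fr{su}(2)\subset\fr u(2)\subset\fr{su}(3)$. Let $Z$ be an integral generator of the center of $\fr u(2)$.

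The resulting space $B'$ has three non-trivial isotropy summands: $\mathbb C^2$, a copy of $\fr{su}(2)$, and $\R^k\otimes\R^4$. They are irreducible and pairwise inequivalent under $L$. The space $B'$ fails to be a block only because it also has the trivial summand $\fr{su}(2)''$.

Let $M$ be the circle bundle over $B_-\times B_+\times B_0\times B'$ constructed as in Section \ref{sec: bundles}. The first three factors form a detector, and $B'$ has charge $p$. The charges and $k$ will be chosen below.

\medskip
\textbf{Step 1: the equations on $M$.} Take $Q=-\frac12tr$ on $\fr{su}(3)$ and $Q=-\frac14tr$ on $\fr{so}(k+4)$. The constants $\beta$ are $12$ and $4(k+2)$. Each of the three copies of $\fr{su}(2)$ has Killing form $-8Q$, so that $Q$ is the metric of the unit sphere.

An invariant metric on $M$ consists of the following data:
\begin{itemize}
\item metrics on the three blocks of the detector;
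\item the metrics $xQ$ on $\mathbb C^2$ and $yQ$ on $\R^k\otimes\R^4$;
\item a round metric of radius $\sqrt z$ on $(SU(2)\times SU(2)')/SU(2)$;
\item an arbitrary inner product $\hat h$ on $\fr q=\fr{su}(2)''\oplus\R$.
\end{itemize}
Write $\hat h(Y+t,Y+t)=h'(Y,Y)+h\,(t+\varphi(Y))^2$, where $h'$ is an inner product on $\fr{su}(2)''$, $h>0$, and $\varphi$ is a linear form. Put $w=1/x^2$ and $\kappa=p^2h$.

Apply (\ref{eqn: oneill}) and (\ref{eqn: ideal}) to the fibration of $M$ over the product of the three blocks, $\mathbb CP^2$, and the Grassmannian of oriented $4$-planes in $\R^{k+4}$. The detector contributes to the scalar curvature as in Proposition \ref{prop: equations}. The remaining terms are
\begin{equation}\label{eqn: sc prime}
\frac{24}x-\frac{3z+\kappa}{x^2}+\frac6z+\frac{8k(k+2)}y-\frac k{y^2}\big(3z+tr_Q\,\hat h|_{\fr{su}(2)''}\big)+sc(\hat h).
\end{equation}
Here $tr_Q\,\hat h|_{\fr{su}(2)''}=tr_Q\,h'+h|\varphi|_Q^2$ and $sc(\hat h)=sc(h')-\frac h4|d\varphi|_{h'}^2$.

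Suppose that $ric=g$. Replacing $\varphi$ by $\lambda\varphi$ preserves the volume. If $\varphi\ne0$, then (\ref{eqn: sc prime}) has negative derivative in $\lambda$ at $\lambda=1$. Hence $\varphi=0$.

Next, let $\zeta_1\ge\zeta_2\ge\zeta_3$ be the eigenvalues of $h'$ with respect to $Q$, and let $\mu_1,\mu_2,\mu_3$ be the corresponding Ricci eigenvalues of $h'$. Varying $h'$ gives $\mu_i+k\zeta_i/y^2=1$. By Milnor's formulas \cite{Mil},
$$\mu_1-\mu_3=\frac{4(\zeta_1-\zeta_3)(\zeta_1+\zeta_3-\zeta_2)}{\zeta_1\zeta_2\zeta_3}\ge0 .$$
This forces $\zeta_1=\zeta_3$. So $h'=\zeta Q$ and $sc(h')=6/\zeta$. Varying $x$, $z$ and $y$ now gives
\begin{equation}\label{eqn: chain}
24x-6z-2\kappa=4x^2,\qquad \frac2z+\frac z{x^2}+\frac{kz}{y^2}=1,\qquad 4(k+2)y-3(z+\zeta)=2y^2,
\end{equation}
and varying $\zeta$ gives
\begin{equation}\label{eqn: single}
\frac2\zeta+\frac{k\zeta}{y^2}=1 .
\end{equation}
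The remaining equations say that the detector is in a state with
\begin{equation}\label{eqn: demand}
R=p^2/x^2 .
\end{equation}

\medskip
\textbf{Step 2: the equations on $M\times M$.} Consider the $G\times G$-invariant metrics which are also invariant under the exchange of the two factors, and under the right action of the diagonal $SU(2)''$. Such a metric has the same data on both factors. On $\fr{su}(2)''\oplus\fr{su}(2)''$ it makes the diagonal and the antidiagonal orthogonal, with
$$|(Y,Y)|^2=v_1Q(Y,Y),\qquad |(Y,-Y)|^2=v_2Q(Y,Y).$$
This subspace is orthogonal to the two circles. The inner product between the two circles enters $\cL$ only through the determinant, so the value $0$ is critical, and we choose it.

By (\ref{eqn: two level}), applied with the form $\frac12(Q\oplus Q)$, the fiber $SU(2)''\times SU(2)''$ has scalar curvature $6/v_1+24/v_2-6v_1/v_2^2$. On each of its two factors the metric restricts to $\zeta Q$, where $\zeta=(v_1+v_2)/4$. By Lemma \ref{lemma: variational}, we obtain an Einstein metric if the detector is in a state, if (\ref{eqn: chain}) and (\ref{eqn: demand}) hold with this $\zeta$, and if
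\begin{equation}\label{eqn: double}
\frac2{v_1}+\frac{2v_1}{v_2^2}+\frac{kv_1}{2y^2}=1,\qquad \frac8{v_2}-\frac{4v_1}{v_2^2}+\frac{kv_2}{2y^2}=1 .
\end{equation}

Put $y=k\bar y$, $t=z/x$ and $t'=v_1/v_2$, and divide the last equation of (\ref{eqn: chain}) by $k^2$. The system (\ref{eqn: chain}), (\ref{eqn: double}) then depends smoothly on $(1/k,\kappa)$. At $(0,0)$ it becomes
$$\bar y=2,\qquad x=6-\tfrac32t=\frac2t+t,\qquad v_2=8-4t'=\frac2{t'}+2t' .$$
The roots $t=2$ and $t'=\frac13$ are simple. The latter is the nearly K\"ahler metric, and it has $\zeta=\frac{20}9$.

By the implicit function theorem, for large $k$ and small $\kappa$ the system has a solution depending smoothly on $\kappa$. Let $x(\kappa)$ denote its first component. As $k\to\infty$, the left side of (\ref{eqn: single}), evaluated on the solution with $\kappa=0$, tends to $\frac9{10}$. Fix $k$ so large that it is different from $1$.

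The three equations (\ref{eqn: chain}) determine $z$, $y$ and $\zeta$, one after the other, as continuous functions of $(x,\kappa)$ near $(x(0),0)$. Hence there is $\delta>0$ such that (\ref{eqn: chain}) and (\ref{eqn: single}) have no common solution with $|x-x(0)|\le\delta$ and $\kappa\le\delta$.

\medskip
\textbf{Step 3: the charges.} Let $p>0$ be small, and tune the detector to
$$\ell=\frac{p^2}{x(0)^2},\qquad \eta=p^3 ,$$
choosing all four charges so that the vectors $e_i$ are rational.

Suppose that $M$ has an invariant Einstein metric. By (\ref{eqn: demand}) and Proposition \ref{prop: detector}, it satisfies $x^{-2}=x(0)^{-2}+O(p)$ and $\kappa=O(p^2)$. For small $p$ this contradicts the choice of $\delta$.

On $M\times M$, follow the path of states in Proposition \ref{prop: detector}, and use the solution of Step 2 with $\kappa=p^2h$. Along this path,
$$R-\frac{p^2}{x(p^2h)^2}=R-\ell+O(p^4).$$
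For small $p$ this is negative at one end and positive at the other. So (\ref{eqn: demand}) holds at some point of the path, and there we obtain an Einstein metric on $M\times M$.
\end{proof}

\end{document}
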